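\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\HH}{\mathrm{HH}}
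\newcommand{\HT}{\mathrm{HT}}

\begin{document}
\title{Hochschild Cohomology of Moduli of Vector Bundles From Symmetric Powers of the Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hochschild cohomology algebra of the moduli space of stable rank two bundles with fixed odd determinant, on any curve $C$ of genus $g\geq 2$, in all degrees below $2g-2$. In this range it is a quadratic algebra with generators in degrees two and three, and its bigraded pieces are dual to spaces of twisted differential forms on the symmetric powers of $C$. We prove that the bound $2g-2$ is optimal, and that for $g\geq 3$ the Hochschild cohomology algebra determines the curve. We also show that, in every coprime rank and degree, the Hochschild cohomology vanishes above the dimension of the moduli space.
\end{abstract}

\tableofcontents

\section{Background}

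Let $C$ be a smooth projective complex curve of genus $g\geq 2$ with canonical bundle $K$. For an integer $r\geq 2$ and a line bundle $\xi$ of degree prime to $r$, the stable bundles of rank $r$ and determinant $\xi$ form a smooth Fano variety $M$ of dimension $(r^2-1)(g-1)$. The Hodge numbers of $M$, and hence its Hochschild homology, are well known. We are concerned with its \emph{Hochschild cohomology}, which governs the deformations of the derived category of $M$. By \cite{Kon,CVdB}, there is an isomorphism of Gerstenhaber algebras under which
\begin{equation}\label{eqHKR}
\HH^m(M)\cong\bigoplus_{p+q=m}\HT^{p,q}(M),\qquad \HT^{p,q}(M):=H^q(M,\Lambda^pT_M).
\end{equation}
The problem of describing this algebra arises in the work of Hitchin \cite{Hit} on polyvector fields on $M$. The following is known:
\begin{itemize}
\item Narasimhan and Ramanan \cite{NR} computed the groups with $p=1$. The only nonzero one is $H^1(M,T_M)\cong H^1(C,K^{-1})$.

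\item Hitchin \cite{Hit} proved that $H^0(M,\Lambda^2T_M)=0$ for $g>4$, which determines $\HH^2(M)$. He also constructed a map $H^1(C,K^{-2})\to H^0(M,\Lambda^3T_M)$, injective for $g>2$, and observed that his polyvector fields do not generate all the others.

\item For $r=g=2$, the space $M$ is an intersection of two quadrics in $\mathbb P^5$. All the groups \eqref{eqHKR} are then found in the work of Belmans, Fatighenti and Tanturri \cite{BFT}.

\item For $r=2$, the derived category of $M$ has a semiorthogonal decomposition into derived categories of symmetric powers $C^{(n)}$ of the curve \cite{Tev,XY}. Hochschild homology is additive in such decompositions, but Hochschild cohomology is not.
\end{itemize}
For $g\geq 3$, we know of no earlier computation of any group $\HH^m(M)$ with $3\leq m\leq \dim M$.

Our main result (Theorem \ref{ThmMain}) is for $r=2$. If $p+q<2g-2$, or if $p<g$, then
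\begin{equation}\label{eqMain}
H^q(M,\Lambda^pT_M)\cong
\begin{cases}
H^0\big(C^{(q+b)},\Omega^b\otimes\omega^{2}\big)^* & \text{if } p=q+3b \text{ for an integer } b\geq 0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $\Omega^b$ and $\omega$ are the bundle of $b$-forms and the canonical bundle of the symmetric power. The dimensions depend only on $g$, and are given by a closed formula. We also determine the product: in this range $\HH^*(M)$ agrees with an explicit quadratic algebra $R_C$, generated by the classes of Narasimhan--Ramanan and of Hitchin. For $g\geq 3$ this gives a Torelli theorem (Corollary \ref{CorTorelli}):
\begin{equation}
C\cong\{[v]\in\mathbb P(\HH^2(M)) : v^2=0\}.
\end{equation}
The bound $2g-2$ cannot be improved, since at least $(4^g-1)(g-1)$ further classes appear in that degree (Proposition \ref{PropSharp}). At the other end, we prove for every $r$ that $\HH^m(M)=0$ when $m>\dim M$ (Theorem \ref{ThmTop}). In rank two this leaves the degrees $2g-2\leq m\leq 3g-3$, which we do not determine.

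The method passes from local to global. For symmetric powers of the tangent complex of the moduli stack, such a computation was made by Frenkel and Teleman \cite{FT}. They used the Borel--Weil--Bott theory of Teleman \cite{Tel98} and a local algebra which is free \cite{FGT}. For exterior powers, the local algebra is the equivariant self-Ext algebra of the base point of the affine Grassmannian. Niu \cite{Niu} expressed it through a Chevalley--Eilenberg complex, and Khan \cite{Khan} recently computed the cohomology of that complex for $SL_2$. It is not free. Khan describes its dual by sheaves on the symmetric powers of the affine line, consisting of functions that vanish doubly on the diagonals. We take his theorem as an input and construct the corresponding complexes on the symmetric powers of $C$. Two estimates are then needed, one for higher cohomology on $C^{(n)}$ and one for the contribution of unstable bundles. Both lead to the bound $2g-2$.

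Section \ref{2} collects what we need about the moduli stack. In Section \ref{3} we define $R_C$ and prove the first estimate. Section \ref{4} contains the second estimate and the computation in rank two. Section \ref{5} proves the vanishing theorem in arbitrary rank.

\section{The Moduli Stack of Bundles}\label{2}

We work over $\mathbb C$. Direct images and symmetric and exterior powers of complexes are derived, so that $\Sym^p(V[-1])=\Lambda^pV[-p]$. In this section $r$ is arbitrary, $G=SL_r$ and $\fg=\mathfrak{sl}_r$.

\subsection{Polyvector Fields on the Stack}

Let $\Bun$ be the smooth stack of rank $r$ bundles $E$ with an isomorphism $\det E\cong\xi$. Let $\ad$ be the bundle of traceless endomorphisms of the universal bundle on $\Bun\times C$. We write $\pi$ for projections along $C$, and set
\begin{equation}
\BT=\pi_*\ad,\qquad \omega_{\Bun}=\det\BT,\qquad \HT^{p,q}(\Bun)=H^{p+q}(\Bun,\Sym^p\BT).
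\end{equation}
The stable locus is a $\mu_r$-gerbe over $M$, on which $\BT$ is the pull-back of $T_M[-1]$. Restriction therefore gives a homomorphism of bigraded algebras $\HT(\Bun)\to\HT(M)$.

\subsection{The Harder--Narasimhan Stratification}

We recall the description of local cohomology along the unstable strata from \cite{Tel00} and \cite[Section 1]{TW}. Let $\CS$ be such a stratum. Its bundles have semistable graded pieces $E_i$, of ranks $r_i$ and slopes $\mu_i$. Put $\delta(\CS)=\max\mu_i-\min\mu_i>0$, and let $\gamma:\CS\to\CZ$ be the map to the stack of tuples $(E_i)$. The stack $\CZ$ has a projective good moduli space.

Let $\mathbb G_m$ act on $E_i$ with weight a fixed positive multiple of $\mu_i-\deg\xi/r$. Complexes on $\CZ$ decompose by weight, and only the part of weight zero has cohomology. We normalize weights so that $\mathrm{Hom}(E_j,E_i)$ has weight $\mu_i-\mu_j$.

The restriction of $\ad$ to $\CS\times C$ is filtered, and the associated graded bundle is pulled back from a bundle $\fn_+\oplus\mathfrak l\oplus\fn_-$ on $\CZ\times C$. The summands have positive, zero and negative weights. The sheaf $N=R^1\pi_*\fn_-=\pi_*\fn_-[1]$ is a vector bundle whose rank $c$ is the codimension of $\CS$, and the normal bundle of $\CS$ is filtered with associated graded $\gamma^*N$.

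Suppose that $F$ is a perfect complex on $\Bun$ whose restriction to $\CS$ has a finite filtration with associated graded $\gamma^*\gr F$. Filter the local cohomology $R\Gamma_{\CS}(F)$ by order of pole, and push forward along $\gamma$. This gives a filtration whose associated graded is
\begin{equation}\label{eqLocal}
R\Gamma\Big(\CZ,\ \gr F\otimes\det N\otimes\Sym^\bullet N\otimes\Sym^\bullet\big((\pi_*\fn_+)^*[-1]\big)\Big)[-c].
\end{equation}
Both symmetric algebras are generated in negative weights. The part of weight zero is thus a perfect complex, and the filtration is finite. The same description holds in families over a variety $S$.

Call a vector bundle $\CW$ on $\Bun\times S$ \emph{$p$-bounded} if it has such a filtration on every $\CS\times S$, with all weights at most $p\,\delta(\CS)$. An example is $\ad^{\boxtimes p}$ on $\Bun\times C^p$. Let $U_p\subset\Bun$ be the union of the stable locus and the strata with $\delta(\CS)\leq p$. It is an open substack of finite type.

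\begin{lemma}\label{LemFinite}
If $\CW$ is $p$-bounded, then $\pr_{S*}\CW\cong\pr_{S*}(\CW|_{U_p\times S})$. This complex is bounded with coherent cohomology, and its derived fibre at a closed point $s$ is $R\Gamma(\Bun,\CW_s)$.
\end{lemma}

\begin{proof}
By Riemann--Roch, the summand of $N$ of weight $-\delta(\CS)$ has rank at least $\delta(\CS)+g-1$. If $\delta(\CS)>p$, the weight of $\det N$ is therefore less than $-p\,\delta(\CS)$, and \eqref{eqLocal} vanishes. Adding these strata to $U_p$ one at a time and passing to the limit proves the first claim. Each of the finitely many strata in $U_p$ contributes a bounded coherent complex, because $M$ and the good moduli spaces of the stacks $\CZ$ are projective. Finally, $U_p$ is the quotient of a quasi-projective scheme by a reductive group, so base change holds on $U_p$.
\end{proof}

\subsection{Borel--Weil--Bott Theory}

Let $\Sigma\subset C$ be a nonempty finite set. At each $x\in\Sigma$ choose a formal coordinate $z_x$ and a formal trivialization of $\xi$, and put $G_\Sigma=\prod_{x\in\Sigma}G[[z_x]]$. Formal frames along $\Sigma$ form a $G_\Sigma$-torsor over $\Bun$, so a representation $V$ of $G_\Sigma$ gives a bundle $\underline V$. For a dominant weight $\lambda$, let $\underline{V_\lambda}(x)$ be the bundle attached to the irreducible $G$-module $V_\lambda$ by evaluation at $x$.

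On the stack $\Bun_G$ of bundles with trivial determinant, Teleman \cite{Tel98} proved the following; for (T1) see also \cite[Section 7]{FGT}. Let $\mathcal L$ be the positive generator of the Picard group, so that $\omega_{\Bun_G}^{-1}=\mathcal L^{2r}$.
\begin{itemize}
\item[(T1)] The total space $\mathbf X_\Sigma$ of the $G_\Sigma$-torsor satisfies $R\Gamma(\mathbf X_\Sigma,\CO)=\mathbb C$.
\item[(T2)] For $l\geq0$, the cohomology of $\mathcal L^l\otimes\bigotimes_{x\in\Sigma}\underline{V_{\lambda_x}}(x)$ vanishes outside the degree $\sum_x\ell_l(\lambda_x)$, where
\begin{equation}\label{eqLength}
\ell_l(\lambda)=\sum_{\alpha>0}\left\lfloor\frac{(\lambda+\rho,\alpha)}{l+r}\right\rfloor .
\end{equation}
\end{itemize}
Here roots have square length two, and $\rho$ is the half sum of the positive roots. The usual Hecke modification transfers these statements to the determinant $\xi$.

\begin{proposition}\label{PropBWB}
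\begin{enumerate}
\item[(a)] For a finite-dimensional algebraic representation $V$ of $G_\Sigma$, the pull-back map $H^*(G_\Sigma,V)\to H^*(\Bun,\underline V)$ is an isomorphism.
\item[(b)] The cohomology of $\omega_{\Bun}^{-1}\otimes\bigotimes_{x\in\Sigma}\underline{V_{\lambda_x}}(x)$ on $\Bun$ vanishes outside the degree $\sum_x\ell_{2r}(\lambda_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $y\notin\Sigma$. After tensoring all bundles with a fixed line bundle, we may assume that $\xi=\CO(ey)$ with $0<e<r$. The stack of pairs $E'\subset E$ with $E/E'\cong\mathbb C_y^{e}$ is a Grassmannian bundle over both $\Bun$ and $\Bun_G$, so pull-back from either side preserves cohomology. The two pull-backs of $\underline V$ agree. Thus (a) reduces to the same statement on $\Bun_G$, which follows from (T1) by descent.

The quotients of $\mathrm{End}\,E$ and $\mathrm{End}\,E'$ by their intersection are the two relative tangent bundles, and these are dual to each other. Hence the pull-back of $\omega_{\Bun}^{-1}$ is $\mathcal L^{2r}\otimes(\det T')^{2}$, where $T'$ is the tangent bundle relative to $\Bun_G$. Its direct image on $\Bun_G$ is $\mathcal L^{2r}\otimes\underline{V_{2r\varpi}}(y)$ for a fundamental weight $\varpi$. Since $\ell_{2r}(2r\varpi)=0$, part (b) follows from (T2).
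\end{proof}

\section{The Algebra $R_C$}\label{3}

In this section and the next one, $r=2$.

\subsection{The Local Algebra}

Consider the bigraded algebra
\begin{equation}
\CV=H^*\Big(G[[z]],\ \Sym^\bullet\big(\fg((z))/\fg[[z]]\,[-1]\big)\Big),\qquad
\CV^{p,q}=H^q\Big(G[[z]],\ \Lambda^p\big(\fg((z))/\fg[[z]]\big)\Big).
\end{equation}
It is computed by the $G$-invariant Chevalley--Eilenberg cochains of $z\fg[[z]]$; see \cite[Proposition 4.6 and Theorem 4.13]{Niu}. The residue pairing makes $\fg((z))/\fg[[z]]$ the continuous dual of $\fg[[z]]dz$. Cochains are therefore invariant polynomials in the coefficients of two odd variables $\mathsf b(z)dz\in\fg[[z]]dz$ and $\mathsf c(z)\in z\fg[[z]]$. The Taylor coefficients of
\begin{equation}
X(z)=\mathrm{tr}\big(\mathsf b(z)\mathsf c'(z)\big),\qquad Y(z)=\mathrm{tr}\big(\mathsf b(z)^3\big)
\end{equation}
are cocycles, of bidegrees $(1,1)$ and $(3,0)$.

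\begin{theorem}[{Khan \cite[Theorem 1.1]{Khan}}]\label{ThmKhan}
The algebra $\CV$ is the free graded-commutative algebra on the coefficients of $X(z)$ and $Y(z)$, modulo the coefficients of
\begin{equation}
X(z)^2,\qquad X(z)Y(z),\qquad X(z)Y'(z),\qquad Y(z)Y'(z).
\end{equation}
\end{theorem}

Equivalently, the relations are
\begin{equation}\label{eqRelations}
\Phi(z)\Psi(w)\equiv0\mod (z-w)^2\qquad\text{for all }\Phi,\Psi\in\{X,Y\}.
\end{equation}

\subsection{The Global Algebra}

Let $F_C=\Sym^\bullet H^1(C,K^{-1})\otimes\Lambda^\bullet H^1(C,K^{-2})$, with the two spaces of generators in bidegrees $(1,1)$ and $(3,0)$. Write $F_{a,b}$ for the part with $a$ factors of the first kind and $b$ of the second. It is the whole part of bidegree $(a+3b,a)$. For $n=a+b$, define on $C^n$
\begin{equation}
L_{a,b}=(K^2)^{\boxtimes a}\boxtimes(K^3)^{\boxtimes b},\qquad \Delta=\sum_{i<j}\Delta_{ij},
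\end{equation}
where the $\Delta_{ij}$ are the diagonals. By Serre duality, $F_{a,b}^*$ is the space of sections of $L_{a,b}$ that are symmetric in the first $a$ variables and alternating in the last $b$. We call a section \emph{admissible} if it has these symmetries and vanishes on $2\Delta$.

Define $R_C$ to be the quotient of $F_C$ by the ideal generated by the annihilators of the admissible sections in $F_{2,0}$, $F_{1,1}$ and $F_{0,2}$. This is a quadratic algebra, and we write $R_{a,b}$ for the image of $F_{a,b}$. Let $\sigma:C^n\to C^{(n)}$ be the quotient map, and write $\Omega^b_n$ and $\omega_n$ for the bundle of $b$-forms and the canonical bundle of $C^{(n)}$.

\begin{lemma}\label{LemForms}
The sheaf of admissible sections in $\sigma_*L_{a,b}$ is isomorphic to $\Omega_n^b\otimes\omega_n^2$, and
\begin{equation}
R_{a,b}^*\cong H^0(C^{(n)},\Omega_n^b\otimes\omega_n^2).
\end{equation}
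\end{lemma}

\begin{proof}
The Jacobian of $\sigma$ is locally a product of Vandermonde determinants. Squaring it gives an $S_n$-equivariant isomorphism $\sigma^*\omega_n^2\cong(K^2)^{\boxtimes n}(-2\Delta)$. The equivariant bundle $\Omega^b_{C^n}$ is induced from the $S_a\times S_b$-equivariant bundle $\CO^{\boxtimes a}\boxtimes K^{\boxtimes b}$, twisted by the sign of $S_b$. So the admissible sections form the sheaf $(\sigma_*\Omega^b_{C^n})^{S_n}\otimes\omega_n^2$. By Solomon's theorem \cite{Sol}, $(\sigma_*\Omega^b_{C^n})^{S_n}=\Omega_n^b$.

An element of $F_{a,b}^*$ kills the ideal of relations if and only if all its contractions in $n-2$ variables vanish doubly on the diagonal of $C^2$. By the K\"unneth formula, this says that it vanishes on each $2\Delta_{ij}$.
\end{proof}

\subsection{A Vanishing Theorem on Symmetric Powers}

The first of our two estimates is the following.

\begin{proposition}\label{PropVanish}
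For all $n\geq b\geq 0$, we have $H^i(C^{(n)},\Omega_n^b\otimes\omega_n^2)=0$ whenever
\begin{equation}
i>\max(0,\ 2n+b-2g+2).
\end{equation}
\end{proposition}

We may take $n\geq1$. Let $\mathfrak D\subset C^{(n)}\times C$ be the universal divisor, so that $\Omega^1_n=\pi_*(K|_{\mathfrak D})$. For a line bundle $L$ on $C$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $C^{(n)}$. Put $\CM_L=\det\pi_*(L|_{\mathfrak D})$, which is also the alternating part of $\sigma_*L^{\boxtimes n}$. Then $\CM_K=\omega_n$ and $\CM_{L\otimes L'}=\CM_L\otimes (L')^{(n)}$, and the K\"unneth formula gives
\begin{equation}\label{eqML}
H^t(C^{(n)},\CM_L)=\Lambda^{n-t}H^0(C,L)\otimes\Sym^tH^1(C,L).
\end{equation}
The proof rests on a statement about line bundles, which we prove afterwards.

\begin{lemma}\label{LemLine}
If $\deg L_1+\deg L_2=2(n+g-1)+s$, then $H^i(C^{(n)},\CM_{L_1}\otimes\CM_{L_2})=0$ for $i>\max(0,-s-1)$.
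\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropVanish}]
Put $k=2g-2-2n$, so that the claimed range is $i>\max(0,b-k)$. Fix $y\in C$ and let $\CE=\pi_*\big(K(y)/K(-\mathfrak D)\big)$. This is a vector bundle, and an extension of $\CO$ by $\Omega_n^1$. So there are exact sequences
\begin{equation}\label{eqEuler}
0\to\Omega_n^{b+1}\to\Lambda^{b+1}\CE\to\Omega_n^b\to0.
\end{equation}
Since $H^1(C,K(y))=0$, there is also an exact triangle
\begin{equation}
H^0(C,K(y))\otimes\CO\to\CE\to\mathcal Q[1],\qquad\mathcal Q=\pi_*K(-\mathfrak D).
\end{equation}
Hence $\Lambda^j\CE$ is an iterated extension of sums of the complexes $\Sym^l(\mathcal Q)[l]$ with $0\leq l\leq j$. Each of these is a direct summand of $\mathcal Q^{\otimes l}[l]$.

The complex $\mathcal Q^{\otimes l}\otimes\omega_n^2$ is the direct image of a line bundle on $C^{(n)}\times C^l$. Its restriction to the fibre over $(y_1,\dots,y_l)\in C^l$ is $\CM_K\otimes\CM_{K(-y_1-\dots-y_l)}$, to which Lemma \ref{LemLine} applies with $s=k-l$. Projecting first to $C^l$, we see that this line bundle has no cohomology above the degree $l+\max(0,l-k-1)$. After the shift by $l$, we obtain
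\begin{equation}
H^i(C^{(n)},\Lambda^j\CE\otimes\omega_n^2)=0\qquad\text{for }i>\max(0,j-k-1).
\end{equation}
Now use descending induction on $b$, starting from $\Omega_n^{n+1}=0$. If $i>\max(0,b-k)$, then both $H^i(\Lambda^{b+1}\CE\otimes\omega_n^2)$ and $H^{i+1}(\Omega_n^{b+1}\otimes\omega_n^2)$ vanish. By \eqref{eqEuler}, so does $H^i(\Omega_n^b\otimes\omega_n^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLine}]
This is a generic vanishing argument of the kind used in \cite{PP}. The bundle depends only on $L_1\otimes L_2$, so we may assume $\deg L_1=n+g-1$. Then $\CM_{L_1}=u^*\Theta$, where $u:C^{(n)}\to J=\mathrm{Pic}^{g-1}(C)$ sends $D$ to $L_1(-D)$ and $\Theta$ is the theta bundle.

Choose an origin in $J$, and let $\mathcal P$ be the Poincar\'e bundle on $J\times\hat J$. We identify $\hat J$ with $\mathrm{Pic}^0(C)$ so that $u^*\mathcal P_\eta=\eta^{(n)}$. Since $\Theta$ is a principal polarization, $\Theta\cong\pr_{J*}(\mathcal P\otimes\Theta')[g]$ for a line bundle $\Theta'$ on $\hat J$ \cite{Muk}. Therefore
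\begin{equation}\label{eqFM}
H^i(C^{(n)},\CM_{L_1}\otimes\CM_{L_2})\cong H^{i+g}(\hat J,\Theta'\otimes\CF),
\end{equation}
where $\CF$ is a perfect complex whose derived fibre at $\eta$ is $R\Gamma(\CM_{L_2\otimes\eta})$. Its cohomology sheaves lie in degrees $0,\dots,n$. By \eqref{eqML}, those of positive degree are supported where $K\otimes L_2^{-1}\otimes\eta^{-1}$ is effective. This locus has dimension at most $g-1-n-s$. So \eqref{eqFM} can be nonzero only if $i+g\leq g$ or $i+g\leq n+(g-1-n-s)$.
\end{proof}

\subsection{Dimensions}

\begin{corollary}\label{CorDim}
If $2a+3b\leq2g-2$ and $n=a+b$, then $\dim R_{a,b}=\chi(C^{(n)},\Omega_n^b\otimes\omega_n^2)$. For every $n$, the polynomial $\sum_bt^b\chi(C^{(n)},\Omega_n^b\otimes\omega_n^2)$ is the coefficient of $w^n$ in
\begin{equation}\label{eqDim}
(1+t)^{g-1}(1-w)^{2n-2g+1}(1+t-tw)^{n-2g+1}\big(1+w+t(1-w)(1+2w)\big)^g.
\end{equation}
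\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{LemForms} and Proposition \ref{PropVanish}. In terms of the usual divisor classes $x$ and $\theta$, the tangent bundle of $C^{(n)}$ has Chern character $g-1+(n-g+1-\theta)e^x$, and $\int x^{n-k}\theta^k=k!\binom gk$ \cite[Chapters VII and VIII]{ACGH}. So the multiplicative class with characteristic series $Q(x)$ integrates to the coefficient of $x^n$ in
\begin{equation}
Q(0)^{g-1}\,Q(x)^{n-g+1}\big(1-xQ'(x)/Q(x)\big)^g.
\end{equation}
Apply Riemann--Roch with $Q(x)=xe^{-2x}(1+te^{-x})/(1-e^{-x})$. Writing the coefficient as a residue and substituting $w=1-e^{-x}$ gives \eqref{eqDim}.
\end{proof}

\section{Computation of the Hochschild Cohomology in Rank Two}\label{4}

We now compare $R_C$ with $\HT(M)$. There are three steps:
\begin{itemize}
\item Show that the unstable strata do not contribute in low degrees (Section \ref{SecUnstable}).
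\item Write $\HT^{p,*}(\Bun)$ as the cohomology of a complex $\CG_p$ on $C^{(p)}$ (Section \ref{SecComplex}).
\item Find the cohomology sheaves of the dual of $\CG_p$ by completing at each divisor (Section \ref{SecFormal}).
\end{itemize}
These are put together in Theorem \ref{ThmMain}.

\subsection{Removing the Unstable Strata}\label{SecUnstable}

In rank two, $\fn_+$ is a line bundle $A=E_1^2\otimes\xi^{-1}$, while $\mathfrak l=\CO$ and $\fn_-=A^{-1}$. The strata $\CS_d$ are labelled by the odd integer $d=\deg A\geq1$, and $\CS_d$ has codimension $c=d+g-1$. The stack $\CZ$ is a $\mathbb G_m$-gerbe over the Picard variety $P_d$ that parametrizes $E_1$. The map $P_d\to\mathrm{Pic}^d(C)$ given by $A$ is \'etale of degree $4^g$.

By \eqref{eqLocal}, the complex $R\Gamma_{\CS_d}(\Sym^p\BT)$ is an iterated extension of the complexes $R\Gamma(P_d,B)[-c]$, where $B$ runs over
\begin{equation}\label{eqPieces}
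\Sym^{p_+}(\pi_*A)\otimes\Sym^{p_0}(\pi_*\CO)\otimes\Sym^{p_-}(\pi_*A^{-1})\otimes\det N\otimes\Sym^kN\otimes\Sym^l\big((\pi_*A)^*[-1]\big).
\end{equation}
Here $p_++p_0+p_-=p$, and the condition of weight zero reads
\begin{equation}\label{eqWeight}
p_+=p_-+c+k+l.
\end{equation}

\begin{proposition}\label{PropStrata}
We have $H^m_{\CS_d}(\Sym^p\BT)=0$ if $p<d+g-1$ or if $m\leq2g-2$. Consequently, the map $\HT^{p,q}(\Bun)\to\HT^{p,q}(M)$ is bijective if $p<g$ or $p+q<2g-2$, and injective if $p+q=2g-2$.
\end{proposition}

\begin{proof}
Equation \eqref{eqWeight} forces $p\geq p_+\geq c$, which gives the first vanishing. Each factor in \eqref{eqPieces} is locally a bounded complex of vector bundles in nonnegative degrees, and hence so is $B$. If $d\geq g$, then $c\geq2g-1$ and the second vanishing follows.

Suppose that $d\leq g-1$. The locus in $P_d$ where $H^0(C,A)\neq0$ has codimension $g-d$. Away from it, $\pi_*A=V[-1]$ for a vector bundle $V$ of rank $g-1-d<p_+$, so that $\Sym^{p_+}(\pi_*A)=0$. Thus $B$ is supported in codimension $g-d$, and it equals its local cohomology along this locus. The local cohomology of a vector bundle on the smooth variety $P_d$ vanishes below the codimension of the support. So $B$ has no cohomology sheaves below the degree $g-d$, and $R\Gamma(P_d,B)[-c]$ lies in degrees at least
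\begin{equation}
(g-d)+(d+g-1)=2g-1.
\end{equation}
For fixed $p$ only finitely many strata contribute, and the last assertion follows from the long exact sequences of local cohomology.
\end{proof}

\subsection{A Complex on the Symmetric Power}\label{SecComplex}

Let $p\geq1$. The sheaf $\CW_p=(\sigma_*\ad^{\boxtimes p})^{S_p}$ is a $p$-bounded vector bundle on $\Bun\times C^{(p)}$. By the K\"unneth formula, its direct image on $\Bun$ is $\Sym^p\BT$. Let $\CG_p$ be its direct image on $C^{(p)}$. By Lemma \ref{LemFinite} this is a bounded coherent complex, and
\begin{equation}
\HT^{p,q}(\Bun)=H^{p+q}(C^{(p)},\CG_p).
\end{equation}

The generators come from two morphisms, in the derived categories of $\Bun\times C$ and $\Bun\times C^3$:
\begin{equation}
\mathsf x:K^{-1}[-1]\to\ad,\qquad \mathsf y:\iota_*K^{-2}[-2]\to\ad^{\boxtimes3}.
\end{equation}
The morphism $\mathsf x$ is the class of the Atiyah sequence $0\to\ad\to\mathrm{At}\to K^{-1}\to0$ of the projectivized universal bundle, taken along $C$. For $\mathsf y$, the map $\iota:C\to C^3$ is the small diagonal. We have $\iota^!\ad^{\boxtimes3}=\ad^{\otimes3}\otimes K^{-2}[-2]$, and $\mathsf y$ is adjoint to the section of $\ad^{\otimes3}$ given by a generator of $\Lambda^3\fg$. On cohomology, these morphisms give the Kodaira--Spencer map and Hitchin's map:
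\begin{equation}
H^1(C,K^{-1})\to\HT^{1,1}(\Bun),\qquad H^1(C,K^{-2})\to\HT^{3,0}(\Bun).
\end{equation}
They extend to a homomorphism of bigraded algebras $\phi:F_C\to\HT(\Bun)$.

Now let $a,b\geq0$, and put
\begin{equation}\label{eqIndices}
n=a+b,\qquad p=a+3b,\qquad m=2a+3b=2n+b.
\end{equation}
Let $\nu:C^n\to C^{(p)}$ be the finite map sending $(x_1,\dots,x_a,y_1,\dots,y_b)$ to $\sum x_i+3\sum y_j$. Push $\mathsf x^{\boxtimes a}\boxtimes\mathsf y^{\boxtimes b}$ forward along $\sigma$, and compose with the projection onto $\CW_p$. By adjunction we obtain a morphism on $C^{(p)}$:
\begin{equation}
\mathsf m_{a,b}:\nu_*\big((K^{-1})^{\boxtimes a}\boxtimes(K^{-2})^{\boxtimes b}\big)[n-m]\to\CG_p.
\end{equation}
On $H^m$ it induces, up to an overall sign, the product map
\begin{equation}\label{eqProduct}
H^1(C,K^{-1})^{\otimes a}\otimes H^1(C,K^{-2})^{\otimes b}\to F_{a,b}\xrightarrow{\ \phi\ }\HT^{p,a}(\Bun).
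\end{equation}
Let $\BD=R\mathcal Hom(-,\omega_p[p])$ be Grothendieck duality on $C^{(p)}$. The dual of $\mathsf m_{a,b}$ is a morphism
\begin{equation}
\BD\mathsf m_{a,b}:\BD\CG_p\to\nu_*L_{a,b}[m].
\end{equation}

\subsection{Formal Completion at a Divisor}\label{SecFormal}

Let $\Sigma\subset C$ be a nonempty finite set, and let $\Sigma^{(p)}\subset C^{(p)}$ be the finite set of divisors supported in $\Sigma$. Its preimages under $\sigma$ and $\nu$ are $\Sigma^p$ and $\Sigma^n$. Let $\CV_\Sigma$ be the tensor product of one copy of $\CV$ for each $x\in\Sigma$.

\begin{lemma}\label{LemLocal}
There are isomorphisms $H^{p+q}_{\Sigma^{(p)}}(\CG_p)\cong\CV_\Sigma^{p,q}$. Up to a nonzero constant, they identify the map induced by $\mathsf m_{a,b}$ with the product map
\begin{equation}\label{eqLocalProduct}
H^1_\Sigma(K^{-1})^{\otimes a}\otimes H^1_\Sigma(K^{-2})^{\otimes b}\to\CV_\Sigma^{p,a},
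\end{equation}
in which $z_x^{-k-1}dz_x^{-1}$ and $z_x^{-k-1}dz_x^{-2}$ are sent to the $k$-th coefficients of $X(z_x)$ and $Y(z_x)$.
\end{lemma}

\begin{proof}
Put $V=\bigoplus_{x\in\Sigma}\fg((z_x))/\fg[[z_x]]$. The local cohomology of $\ad$ along $\Bun\times\Sigma$, pushed forward to $\Bun$, is $\underline V[-1]$. By the K\"unneth formula, that of $\CW_p$ along $\Bun\times\Sigma^{(p)}$ is $\Sym^p(\underline V[-1])$. Lemma \ref{LemFinite} then gives
\begin{equation}
H^{p+q}_{\Sigma^{(p)}}(\CG_p)\cong H^q(U_p,\Lambda^p\underline V).
\end{equation}
Bounding the order of pole writes $\Lambda^p\underline V$ as an increasing union of $p$-bounded vector bundles, and cohomology on $U_p$ commutes with this union. We apply Lemma \ref{LemFinite} and Proposition \ref{PropBWB}(a) to each of these bundles. The right hand side becomes $H^q(G_\Sigma,\Lambda^pV)=\CV_\Sigma^{p,q}$. These isomorphisms are given by pull-back from $BG_\Sigma$, so they respect products. It remains to identify $\mathsf x$ and $\mathsf y$ at one point, with coordinate $z$.

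The local cohomology of the Atiyah sequence is associated to the extension of $G[[z]]$-modules formed by the polar parts of the operators $f\partial_z+\psi$, with $f\in\mathbb C((z))$ and $\psi\in\fg((z))$. Since $[\mathsf c,f\partial_z]=-f\mathsf c'$, the connecting map sends $f\partial_z$ to the cocycle $\pm\mathrm{Res}\,f(z)X(z)dz$.

Under the residue pairing, the map $H^1_x(K^{-2})\to H^3_{(x,x,x)}(\CO_{C^3})$ is transpose to the restriction of sections of $K^{\boxtimes3}$ to the small diagonal. So $\mathsf y$ is transpose to a nonzero multiple of
\begin{equation}
(\mathsf b_1,\mathsf b_2,\mathsf b_3)\mapsto\mathrm{tr}\big(\mathsf b_1(z)[\mathsf b_2(z),\mathsf b_3(z)]\big)dz^3.
\end{equation}
It therefore sends $f\,dz^{-2}$ to a fixed nonzero multiple of $\mathrm{Res}\,f(z)Y(z)dz$.
\end{proof}

\begin{proposition}\label{PropSheaves}
The cohomology sheaf $\CH^{-m}(\BD\CG_p)$ vanishes unless $(p,m)$ has the form \eqref{eqIndices}. In that case, $\BD\mathsf m_{a,b}$ maps it isomorphically onto the subsheaf of admissible sections in $\nu_*L_{a,b}$.
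\end{proposition}

\begin{proof}
All the sheaves are coherent, so it suffices to check this after completing along $\Sigma^{(p)}$, for every $\Sigma$. For a bounded coherent complex $\CF$, local duality identifies the completion of $\CH^{-m}(\BD\CF)$ with the linear dual of $H^m_{\Sigma^{(p)}}(\CF)$, naturally in $\CF$. By Lemma \ref{LemLocal}, the completion of $\CH^{-m}(\BD\CG_p)$ is $(\CV_\Sigma^{p,m-p})^*$. By Theorem \ref{ThmKhan}, this vanishes unless $(p,m)$ has the stated form.

In that case the completed map is the transpose of \eqref{eqLocalProduct}. Its target is the space of sections of $L_{a,b}$ on the formal neighborhood of $\Sigma^n$. By Theorem \ref{ThmKhan}, the map \eqref{eqLocalProduct} is surjective, so its transpose is injective. A formal section lies in the image if and only if it respects graded commutativity and the relations \eqref{eqRelations} at each point of $\Sigma$. The first condition is symmetry in the first $a$ variables and antisymmetry in the last $b$. The second is vanishing to order two along every $\Delta_{ij}$. Together they say that the section is admissible.
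\end{proof}

\subsection{Conclusion}

Since $\nu$ and $\sigma$ are finite, the sheaves of admissible sections in $\nu_*L_{a,b}$ and in $\sigma_*L_{a,b}$ have the same cohomology. Proposition \ref{PropSheaves}, Lemma \ref{LemForms} and Serre duality therefore give, for each $p$, a spectral sequence
\begin{equation}\label{eqSS}
E_2^{i,-m}=H^i(C^{(n)},\Omega_n^b\otimes\omega_n^2)\ \Longrightarrow\ H^{m-i}(\Bun,\Sym^p\BT)^*.
\end{equation}
The indices are related by \eqref{eqIndices}, and all other rows are zero.

\begin{theorem}\label{ThmMain}
Let $r=2$ and $g\geq2$. The map $\phi$ induces a homomorphism of bigraded algebras
\begin{equation}
R_C\to\bigoplus_{p,q}H^q(M,\Lambda^pT_M).
\end{equation}
It is bijective in bidegree $(p,q)$ if $p+q<2g-2$ or $p<g$, and injective if $p+q=2g-2$. In particular, \eqref{eqMain} holds when $p+q<2g-2$ or $p<g$, with dimensions given by Corollary \ref{CorDim}.
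\end{theorem}

\begin{proof}
The case $p=0$ holds because $M$ is Fano. For $p\geq1$, the transpose of \eqref{eqProduct} is the map induced by $\BD\mathsf m_{a,b}$ on $H^{-m}$. It is the edge map
\begin{equation}\label{eqEdge}
H^m(\Bun,\Sym^p\BT)^*\to E_2^{0,-m}
\end{equation}
of \eqref{eqSS}, followed by the inclusion of $E_2^{0,-m}=R_{a,b}^*$ in $H^0(C^n,L_{a,b})$. So $\phi$ factors through $R_C$, and \eqref{eqEdge} is the transpose of $R_C\to\HT(\Bun)$.

By Proposition \ref{PropVanish}, a nonzero term $E_2^{i,-m}$ with $i>0$ satisfies $m-i\geq2g-2$. The differentials increase $i$ and decrease $m-i$ by one. Hence no nonzero differential leaves $E^{0,-m}$ when $m\leq2g-2$, and \eqref{eqEdge} is then surjective. When $m<2g-2$, no other term contributes to its source, and it is bijective. When $p<g$, every nonzero row has $m\leq2p\leq2g-2$. There are then no terms with $i>0$, and \eqref{eqEdge} is bijective for all $m$.

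This proves the statement with $\Bun$ in place of $M$. Proposition \ref{PropStrata} transfers it to $M$.
\end{proof}

\noindent\textbf{Example.} The first values of $\dim\HH^m(M)$ are as follows, each valid for $m<2g-2$:
\begin{equation}
\begin{array}{c|cccccc}
m&0&1&2&3&4&5\\ \hline
\dim\HH^m(M)&1&0&3g-3&5g-5&\tfrac12(g-1)(9g-20)&5(g-1)(3g-7)
\end{array}
\end{equation}
One also finds $\dim H^{g-1}(M,\Lambda^{g-1}T_M)=2^g-1$ for every $g$.

\vspace{10pt}
\noindent\textbf{Remark.} The Gerstenhaber bracket has bidegree $(-1,0)$, and $p-q$ is divisible by three on $R_C$. So all brackets with values in degrees below $2g-2$ vanish, and Theorem \ref{ThmMain} determines the whole Gerstenhaber structure in this range.

\begin{corollary}\label{CorTorelli}
Let $r=2$ and $g\geq3$. In the projective space of lines in $\HH^2(M)\cong H^0(C,K^2)^*$, the classes $v$ with $v^2=0$ form the bicanonical image of $C$. Hence the graded algebra $\HH^*(M)$ determines $C$ among curves of genus at least three.
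\end{corollary}

\begin{proof}
By Theorem \ref{ThmMain}, we have $\HH^2(M)\cong R_{1,0}$, and $R_{2,0}$ embeds in $\HH^4(M)$. The space $R_{2,0}^*$ consists of the symmetric sections of $K^2\boxtimes K^2$ that vanish on the diagonal. These are the quadrics containing the bicanonical curve, and $v^2=0$ if and only if they all vanish at $v$. Since $\deg K^2\geq2g+2$, the curve is embedded and is cut out by quadrics \cite{Green}.
\end{proof}

\subsection{The Degree $2g-2$}

The algebra $R_C$ vanishes in bidegree $(g,g-2)$. The next statement therefore shows that neither of the two bounds in Theorem \ref{ThmMain} can be raised, for any curve.

\begin{proposition}\label{PropSharp}
We have $\dim H^{g-2}(M,\Lambda^gT_M)\geq(4^g-1)(g-1)$.
\end{proposition}

\begin{proof}
For $p=g$, equation \eqref{eqWeight} forces $d=1$ and $p_+=g$. So only $\CS_1$ contributes, and
\begin{equation}
R\Gamma_{\CS_1}(\Sym^g\BT)\cong R\Gamma\big(P_1,\Sym^g(\pi_*A)\otimes\det N\big)[-g].
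\end{equation}
Let $\tilde C\subset P_1$ be the preimage of $C\subset\mathrm{Pic}^1(C)$. It is a connected \'etale cover of $C$ of degree $4^g$. The complex $\Sym^g(\pi_*A)$ vanishes off $\tilde C$. Near a point of $\tilde C$, we have $\pi_*A\cong[\CO\to\CO^{g-1}]$, where the map is a regular sequence defining $\tilde C$, and $\Sym^g(\pi_*A)$ is the Koszul complex of this sequence. Its only cohomology sheaf is thus the line bundle $H^0(A)\otimes\det H^1(A)$ on $\tilde C$, in degree $g-1$.

The product with $\det N$ has weight zero, so we may compute it with the family $A=\CO(\Delta)$ on $C\times C$. For this family $H^0(A)$ and $N=H^1(A^{-1})$ are trivial bundles, and $H^1(A)$ is the quotient of a trivial bundle by $K^{-1}$. The line bundle is therefore the pull-back of $K$, and
\begin{equation}
\dim H^{2g-1}_{\CS_1}(\Sym^g\BT)=h^0(\tilde C,K_{\tilde C})=4^g(g-1)+1.
\end{equation}

For $p=g$, the only term of \eqref{eqSS} with $m-i=2g-1$ is $H^1(C^{(g)},\omega_g^2)$. We have $h^0(\omega_g^2)=1$, since $C^{(g)}$ is birational to an abelian variety. Lemma \ref{LemLine} with $s=-2$ gives $h^i(\omega_g^2)=0$ for $i\geq2$, and \eqref{eqDim} gives $\chi(\omega_g^2)=1-g$. So $H^{2g-1}(\Bun,\Sym^g\BT)$ has dimension at most $g$. The bound follows from the exact sequence
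\begin{equation*}
H^{g-2}(M,\Lambda^gT_M)\to H^{2g-1}_{\CS_1}(\Sym^g\BT)\to H^{2g-1}(\Bun,\Sym^g\BT).\qedhere
\end{equation*}
\end{proof}

\noindent\textbf{Remark.} For $g=2$ the bound is $15$, which is the dimension of the space of bivector fields on an intersection of two quadrics in $\mathbb P^5$ \cite{BFT}.

\section{Vanishing Above the Dimension in Any Rank}\label{5}

We return to arbitrary $r$. Put $j=\dim M-p$, so that $\Lambda^pT_M\cong\Omega_M^j\otimes\omega_M^{-1}$. We will show that this bundle has no cohomology in degrees $q>j$. For $j=0$ this is Kodaira vanishing, so let $j\geq1$. The complex $\BL=\pi_*(\ad\otimes K)$ restricts to $\Omega^1_M$ on the stable locus. With this extension to the stack, the weight argument of \cite{Tel00} removes the unstable strata in all degrees.

\begin{lemma}\label{LemTopStrata}
The restriction map $H^*(\Bun,\Lambda^j\BL\otimes\omega_{\Bun}^{-1})\to H^*(M,\Omega_M^j\otimes\omega_M^{-1})$ is an isomorphism.
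\end{lemma}

\begin{proof}
Fix an unstable stratum. The part of $\gr\,\BL$ of positive weight is $\pi_*(\fn_+\otimes K)$, which is the vector bundle $N^*$ by Serre duality. So all weights of $\gr(\Lambda^j\BL)\otimes\det N$ are at most zero. By Riemann--Roch, the weight of $\omega_{\Bun}$ is
\begin{equation}
\sum_{i,k}r_ir_k(\mu_i-\mu_k)(\mu_i-\mu_k+1-g)=\sum_{i,k}r_ir_k(\mu_i-\mu_k)^2>0.
\end{equation}
Thus every weight in \eqref{eqLocal} is negative, and the local cohomology vanishes.
\end{proof}

Let $\CF_j$ be the direct image on $C^j$ of the $j$-bounded bundle $\omega_{\Bun}^{-1}\otimes(\ad\otimes K)^{\boxtimes j}$. It is a bounded coherent complex by Lemma \ref{LemFinite}.

\begin{lemma}\label{LemSupport}
The support of $\CH^i(\CF_j)$ has dimension at most $j-i$, and is empty if $i\geq j$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a highest weight of $\fg^{\otimes e}$, with $e\geq1$. It is bounded in the dominance order by $e$ times the highest root, so $\sum_{\alpha>0}(\lambda,\alpha)=2(\lambda,\rho)\leq2e(r-1)$. Suppose that the term of $\alpha$ in \eqref{eqLength}, for $l=2r$, equals $k\geq1$. Then $(\lambda,\alpha)\geq3rk-(r-1)\geq2rk$. Summing over $\alpha$ gives
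\begin{equation}
\ell_{2r}(\lambda)\leq\frac{e(r-1)}{r}<e.
\end{equation}
Now take a point of $C^j$ whose coordinates form the set $\Sigma$, with multiplicities $e_x$. By Lemma \ref{LemFinite} and Proposition \ref{PropBWB}(b), the derived fibre of $\CF_j$ at this point lies in degrees at most $\sum_x(e_x-1)=j-|\Sigma|$. By Nakayama's lemma, the same holds for the stalk. So $\CH^i(\CF_j)$ is supported on the points with at most $j-i$ distinct coordinates.
\end{proof}

\begin{theorem}\label{ThmTop}
For every $r\geq2$, $g\geq2$ and $\xi$ of degree prime to $r$, we have $H^q(M,\Lambda^pT_M)=0$ when $p+q>\dim M$. The top nonzero degree of $\HH^*(M)$ is exactly $\dim M$.
\end{theorem}

\begin{proof}
The complex $\Lambda^j\BL$ is a direct summand of $\BL^{\otimes j}$. By Lemma \ref{LemTopStrata} and the K\"unneth formula, $H^q(M,\Lambda^pT_M)$ is therefore a direct summand of $H^q(C^j,\CF_j)$. By Lemma \ref{LemSupport}, we have $H^t(C^j,\CH^i(\CF_j))=0$ for $t+i>j$, so $H^q(C^j,\CF_j)=0$ for $q>j=\dim M-p$. Finally, $\HH^{\dim M}(M)$ contains $H^0(M,\omega_M^{-1})$, which is nonzero since it contains squares of generalized theta functions.
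\end{proof}

\end{document}
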